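\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nd}[1]{\langle #1\rangle}
\newcommand{\classP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\cl}{\mathsf{cl}}

\title{Hardness of generating the maximal feasible subsystems of linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khachiyan, Boros, Borys, Elbassioni and Gurvich showed that the minimal infeasible subsystems of a system of linear inequalities are hard to generate, and left open the complexity of generating the maximal feasible ones. We settle this question: deciding whether a list of maximal feasible subsystems can be extended is $\NP$-complete, even if every inequality has at most three unknowns and all the data belong to $\{-1,0,1\}$. Hence, there is no output-polynomial algorithm unless $\classP=\NP$. The proof rests on a polytope defined by tropical inequalities, whose faces are governed by reachability in a directed hypergraph. We also show that the problem remains hard for non-degenerate systems, although their minimal infeasible subsystems are easy to generate. It follows that the missing faces of a simplicial polytope given by its vertices, and the minimal cut sets of a reaction network, are hard to generate as well.
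\end{abstract}

\maketitle

\section{Introduction}

Consider a finite system of linear inequalities with rational data,
\begin{equation}\label{eq:system}
a_i\cdot w\geq b_i\;,\qquad i\in[m]:=\{1,\dots,m\}\;,
\end{equation}
in the unknown $w\in\R^d$. A \emph{maximal feasible subsystem} is an inclusion-wise maximal set of these inequalities having a common solution. Its complement is called a \emph{minimal correction set}, since it is a minimal set of inequalities whose removal restores feasibility. For instance, the system $w_1\geq 1$, $w_2\geq 1$, $w_1+w_2\leq 0$, $w_1\leq 0$ has three minimal correction sets: the first inequality alone, the second with the fourth, and the third with the fourth. In general, the minimal correction sets are the minimal sets meeting every \emph{minimal infeasible subsystem}.

Both families can be exponentially large. An algorithm which generates one of them is therefore regarded as efficient when it is \emph{output-polynomial}, meaning that its running time is bounded by a polynomial in the combined size of the input and of the output.

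Maximal feasible subsystems arise in several fields. They describe the possible repairs of an infeasible linear program, and the maximal linearly separable subsets of a labelled sample, see~\cite{APT03,Chi08}. For a homogeneous system $a_i\cdot w>0$, they are the maximal subsets of the points $a_i$ whose convex hull avoids the origin. Through Gale duality, they also encode the missing faces of simplicial polytopes, and the minimal cut sets used in the analysis of metabolic networks~\cite{KG04,HKS08}.

Khachiyan, Boros, Borys, Elbassioni and Gurvich~\cite{KBBEG08} proved that the minimal infeasible subsystems of~\eqref{eq:system} cannot be generated in output-polynomial time unless $\classP=\NP$. They stated the same question for maximal feasible subsystems as an open problem, and to our knowledge it has not been answered since. The closest results point in opposite directions. When all the inequalities are of the form $w_j-w_k>0$, the minimal correction sets are the minimal feedback arc sets of a digraph, and Schwikowski and Speckenmeyer~\cite{SS02} generate them with polynomial delay. On the other hand, Boros, Elbassioni, Gurvich and Khachiyan~\cite{BEGK04} showed that it is hard to generate the maximal subsets of a point set lying in a \emph{closed} half-space through the origin. That problem involves the non-convex requirement $w\neq 0$, so it is not of the form~\eqref{eq:system}. Finally, the two families can be generated \emph{together} in output quasi-polynomial time by means of hypergraph dualization~\cite{FK96,GK99}. This gives no bound in terms of the size of one family alone. Lower bounds have recently been obtained for dualization itself, under the Exponential Time Hypothesis~\cite{KKW26}, and for the translation between representations of closure systems~\cite{Bab26}.

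Our aim is to determine the complexity of generating maximal feasible subsystems. We call \emph{extension problem} the following question: given an infeasible system~\eqref{eq:system} and a list $\LL$ of maximal feasible subsystems of it, is there a maximal feasible subsystem outside $\LL$?

\begin{theorem}\label{th:main}
The extension problem is $\NP$-complete. This holds even if each inequality involves at most three unknowns, all coefficients and right-hand sides belong to $\{-1,0,1\}$, and $\LL$ consists of all the maximal feasible subsystems which omit at most three inequalities.

In consequence, unless $\classP=\NP$, the maximal feasible subsystems of a system of linear inequalities cannot be generated in output-polynomial time.
\end{theorem}

This hardness is not caused by degeneracy. We say that a system $a_i\cdot w\geq 1$ ($i\in[m]$) in $\R^d$ is \emph{non-degenerate} if each of its minimal infeasible subsystems has exactly $d+1$ inequalities. These subsystems then correspond to the vertices of the simple polytope $\{v\geq 0\mid\sum_i v_ia_i=0,\ \sum_i v_i=1\}$, so reverse search~\cite{AF92} generates them in output-polynomial time. For maximal feasible subsystems, non-degeneracy does not help.

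\begin{theorem}\label{th:generic}
The extension problem is $\NP$-complete for non-degenerate systems $a_i\cdot w\geq 1$. The same holds for the corresponding homogeneous systems $a_i\cdot w>0$.
\end{theorem}

The outline of the reduction is a classical one for generation problems~\cite{LLR80,KBBEG08}: all solutions are small, except for those which encode the satisfying assignments of a formula. The difficulty here is that \emph{every} inequality may be dropped, including the auxiliary ones which encode the clauses, and this tends to create exponentially many unwanted large solutions. We control these solutions with a polytope built from tropical \emph{polynomial} inequalities. Allamigeon and Katz~\cite{AK13}, using the tangent hypergraphs of~\cite{AGG13}, retain from an active tropical inequality only the terms which attain its maxima. They then decide the redundancy of a half-space by a reachability test in the directed hypergraph formed by these data. We describe the faces of our polytope by a criterion of similar form, which we prove directly. The polytope is designed so that an active clause inequality always reveals a coordinate at which a certain global maximum is attained. This turns any large conflict involving that inequality into a conflict of size at most three.

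Section~\ref{sec:prelim} recalls the duality between correction sets and faces of polytopes, and shows how to pass to inequalities with three unknowns. In Section~\ref{sec:criterion} we construct the polytope of a formula and establish the reachability criterion (Proposition~\ref{prop:criterion}). Section~\ref{sec:large} determines the large solutions (Theorem~\ref{th:structure}) and proves Theorem~\ref{th:main}. In Section~\ref{sec:generic} we show that this structure survives a lexicographic perturbation (Theorem~\ref{th:perturbed}), which yields Theorem~\ref{th:generic} and the applications (Corollary~\ref{cor:applications}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Correction sets and incompatible sets}

Let $\Aff$ be a rational affine space, and let $s_1,\dots,s_m$ be rational affine functions on $\Aff$. Assume that
\[
P=\{p\in\Aff\mid s_i(p)\geq 0\text{ for all }i\in[m]\}
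\]
is bounded and has at least two points. The description may contain redundant inequalities. Inequality $i$ is \emph{active} at $p$ when $s_i(p)=0$. For $S\subset[m]$, we set
\[
F(S):=\{p\in P\mid s_i(p)=0\text{ for all }i\in S\}\;.
\]
The set $S$ is \emph{compatible} if the face $F(S)$ is non-empty, and \emph{incompatible} otherwise.

The next statement is a standard form of Gale duality, compare~\cite{GR90,APT03}.

\begin{proposition}\label{prop:gale}
Let $d:=m-\dim\Aff-1$. One can compute in polynomial time vectors $a_1,\dots,a_m\in\Z^d$ such that, for every $S\subset[m]$, the system $a_i\cdot w\geq 1$ $(i\notin S)$ is feasible if, and only if, $S$ is incompatible.

In particular, the system $a_i\cdot w\geq1$ $(i\in[m])$ is infeasible, and its minimal correction sets are the minimal incompatible sets. Its minimal infeasible subsystems are the complements of the sets of inequalities active at the vertices of $P$.
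\end{proposition}

\begin{proof}
Write $s=(s_1,\dots,s_m)$, and let $\vec s$ be the linear part of $s$. Since $P$ is non-empty and bounded, $\vec s(q)\geq 0$ implies $q=0$. Moreover, $s(p)\neq 0$ for all $p\in P$, because otherwise a second point $p'\in P$ would give $\vec s(p'-p)\geq 0$.

Fix $p_0\in P$. The linear span $L$ of $s(\Aff)$ consists of the vectors $\mu s(p_0)+\vec s(q)$. If such a vector is non-negative and $\mu\leq 0$, then $\vec s(q)\geq 0$, so that $q=0$ and then $\mu=0$. It follows that $\dim L=\dim\Aff+1$, and that the non-zero non-negative vectors of $L$ are exactly the positive multiples of the vectors $s(p)$, $p\in P$.

Compute an integer matrix whose $d$ columns form a basis of $L^\perp$, and let $a_1,\dots,a_m$ be its rows. Thus $\sum_i v_ia_i=0$ is equivalent to $v\in L$. By scaling, the system $a_i\cdot w\geq 1$ $(i\notin S)$ is feasible exactly when $a_i\cdot w>0$ $(i\notin S)$ is. By Gordan's theorem~\cite{Sch86}, the latter is infeasible if, and only if, $L$ contains a non-zero non-negative vector vanishing on $S$. This means that $F(S)\neq\emptyset$. The last assertion holds because the maximal compatible sets are the sets of inequalities active at the vertices.
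\end{proof}

\subsection{Inequalities with three unknowns}

\begin{lemma}\label{lem:sparse}
Given a system $a_i\cdot w\geq 1$ $(i\in[m])$ with $a_i\in\Z^d$, one can construct in polynomial time a system $\Gamma$, partitioned into blocks $\Gamma_1,\dots,\Gamma_m$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item each inequality of $\Gamma$ involves at most three unknowns, and its coefficients and right-hand side belong to $\{-1,0,1\}$;
\item the minimal correction sets of $\Gamma$ are the sets obtained by taking a minimal correction set $S$ of the original system, and one inequality of $\Gamma_i$ for each $i\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a_i=0$, let $\Gamma_i$ consist of the inequality $0\geq 1$. Otherwise, expand $a_i\cdot w$ in binary as a sum of terms $\pm2^kw_j$. This sum is computed by a circuit of polynomial size whose gates have the form
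\[
g=\pm w_j\;,\qquad g=g'\;,\qquad\text{or}\qquad g=g'+g''\;,
\]
where $g'$ and $g''$ are distinct earlier gates. (A gate is doubled by adding it to a copy of itself.) We may assume that there is a path from every gate to the output gate $g_{\mathrm{out}}$. Take the gates as new unknowns, used in $\Gamma_i$ only. The block $\Gamma_i$ consists of the gate equations with $=$ replaced by $\leq$, together with $g_{\mathrm{out}}\geq 1$.

The gate inequalities imply $g_{\mathrm{out}}\leq a_i\cdot w$, and equality can be attained. Hence, $w$ extends to a solution of $\Gamma_i$ if, and only if, $a_i\cdot w\geq1$. In contrast, every $w$ extends to a solution once any inequality of $\Gamma_i$ has been removed. This is clear for $g_{\mathrm{out}}\geq1$. If the inequality of a gate $g$ is removed, give $g$ the value $M$ and evaluate the other gates by their equations. Then $g_{\mathrm{out}}$ is an affine function of $M$ with positive slope, and it exceeds $1$ for large $M$.

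So a subsystem of $\Gamma$ is feasible exactly when the indices of the blocks which it contains entirely form a feasible subsystem of the original system. This gives~(ii).
\end{proof}

\subsection{Directed hypergraphs}

A \emph{directed hypergraph} consists of a finite set of nodes and a set of \emph{hyperarcs} $T\to H$, where the \emph{tail} $T$ and the \emph{head} $H$ are sets of nodes, see~\cite{GLPN93}. The nodes \emph{reachable} from a set $S$ form the smallest set $R\supset S$ such that $T\subset R$ implies $H\subset R$ for every hyperarc $T\to H$.

\section{A combinatorial criterion to determine whether a set is compatible}\label{sec:criterion}

\subsection{The polytope of a formula}

From now on, $\varphi$ is a formula in conjunctive normal form in the Boolean variables $\xi_1,\dots,\xi_n$, with $n\geq 4$. We assume that each clause has between one and three literals, that each variable occurs at most three times, and that each of the $2n$ literals occurs at least once.

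Satisfiability is $\NP$-complete for such formulas, by the argument of Tovey~\cite{Tov84}. Starting from a 3-CNF formula, one replaces the occurrences of each variable by distinct new variables, and links these by a cycle of implications. Each new variable then has its original occurrence, plus one positive and one negative occurrence.

Let $E$ be the set of occurrences of literals in $\varphi$. We regard each clause $C$ as a subset of $E$, so that the clauses partition $E$. The set of occurrences of a literal $\ell$ is denoted by $O_\ell$, and it has one or two elements. For $y\in\R^E$ and $I\subset E$, we write $y(I):=\sum_{e\in I}y_e$ and $y_e^+:=\max\{0,y_e\}$.

\begin{definition}\label{def:polytope}
Let $\Aff$ be the affine space of the points $(x,y,z)\in\R^n\times\R^E\times\R^E$ satisfying
\[
x_1+\dots+x_n=1\;,\qquad y(O_{\xi_t})=y(O_{\neg\xi_t})=x_t\quad\text{for all }t\in[n]\;.
\]
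The polytope $P_\varphi\subset\Aff$ is defined by the following inequalities:
\begin{align*}
\alpha_e^-&:\quad z_e\geq 0 && (e\in E),\\
\alpha_e^+&:\quad z_e\geq y_e && (e\in E),\\
\beta_{C,I,u}&:\quad z(C)\geq y(I)+x_u && (C\text{ a clause},\ I\subset C,\ u\in[n]),\\
\gamma_{u,v}&:\quad x_u-x_v\leq 2 && (u,v\in[n],\ u\neq v),\\
\delta_e&:\quad y_e\leq 3 && (e\in E),\\
\kappa_C&:\quad z(C)\leq 12 && (C\text{ a clause}).
\end{align*}
Here $I$ ranges over all subsets of $C$, including $\emptyset$ and $C$.
\end{definition}

There are $O(n^2)$ inequalities. Those of types $\alpha$ and $\beta$ amount to
\begin{equation}\label{eq:tropical}
z_e\geq y_e^+\qquad\text{and}\qquad z(C)\geq\mu_C:=\sum_{e\in C}y_e^++\max_{u\in[n]}x_u\;.
\end{equation}
With the max-plus operations $\oplus=\max$ and $\otimes=+$, these are the tropical inequalities $z_e\geq 0\oplus y_e$ and $\bigotimes_{e\in C}z_e\geq\bigl(\bigoplus_u x_u\bigr)\otimes\bigotimes_{e\in C}(0\oplus y_e)$. The other inequalities serve to make $P_\varphi$ bounded. In particular, those of type $\gamma$ keep $x$ in a ball of the tropical Hilbert metric.

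On $P_\varphi$ we have $\max x>0$, and so $\min x>-2$. Besides, $\max x\leq 2$ if $\min x\leq0$, and $\max x\leq 1$ if $\min x\geq 0$. Thus, every point of $P_\varphi$ satisfies
\begin{equation}\label{eq:bounds}
\max x>0\;,\qquad |x_t|\leq 2\;,\qquad -5\leq y_e\leq 3\;,\qquad 0\leq z_e\leq 12\;,\qquad \mu_C\leq 11\;.
\end{equation}

\subsection{The hypergraph of active inequalities}

If $\beta_{C,I,u}$ is active at a point of $P_\varphi$, then $y(I)+x_u=\mu_C$ by~\eqref{eq:tropical}. Hence, the inequality selects a maximal term in each of the maxima defining $\mu_C$. In the spirit of~\cite{AGG13,AK13}, we record such selections in a directed hypergraph.

\begin{definition}\label{def:hypergraph}
The nodes of the directed hypergraph $\GG_\varphi$ are the inequalities of Definition~\ref{def:polytope}, a node $\bot$, and the symbols
\[
\nd{y_e\leq0},\ \nd{y_e\geq0},\ \nd{z_e=y_e^+}\quad(e\in E)\;,\qquad
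\nd{x_t\leq0},\ \nd{x_t\geq0},\ \nd{x_t\max},\ \nd{x_t\min}\quad(t\in[n])\;.
\]
Its hyperarcs are of four kinds.
\begin{enumerate}[label={\normalfont(H\arabic*)}]
\item\label{H1} The hyperarcs leaving a single inequality:
\begin{align*}
\{\alpha_e^-\}&\to\{\nd{y_e\leq0},\nd{z_e=y_e^+}\}\;,\\
\{\alpha_e^+\}&\to\{\nd{y_e\geq0},\nd{z_e=y_e^+}\}\;,\\
\{\beta_{C,I,u}\}&\to\{\nd{x_u\max}\}\cup\{\nd{y_e\geq0}\mid e\in I\}\cup\{\nd{y_e\leq0}\mid e\in C\setminus I\}\;,\\
\{\gamma_{u,v}\}&\to\{\nd{x_u\max},\nd{x_v\min}\}\;,\\
\{\delta_e\}&\to\{\nd{y_e\geq0}\}\;.
\end{align*}
\item\label{H2} For each $t\in[n]$ and each literal $\ell\in\{\xi_t,\neg\xi_t\}$, the hyperarcs
\[
\{\nd{y_e\leq0}\mid e\in O_\ell\}\to\{\nd{x_t\leq0}\}\qquad\text{and}\qquad
\{\nd{y_e\geq0}\mid e\in O_\ell\}\to\{\nd{x_t\geq0}\}\;.
\]
\item\label{H3} The hyperarcs with head $\{\bot\}$ and one of the following tails:
\begin{gather*}
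\{\nd{z_e=y_e^+}\mid e\in C\}\;,\qquad\{\beta_{C,I,u},\kappa_C\}\;,\\
\{\delta_e,\nd{y_e\leq0}\}\;,\qquad
\{\delta_e\}\cup\{\nd{y_f\geq0}\mid f\in O_\ell\setminus\{e\}\}\quad\text{where }e\in O_\ell\;,\\
\{\nd{x_t\max},\nd{x_t\leq0}\}\;,\qquad\{\nd{x_t\min},\nd{x_t\geq0}\}\;,\qquad\{\nd{x_t\max},\nd{x_t\min}\}\;.
\end{gather*}
\item\label{H4} The hyperarc $\{\nd{x_t\leq0}\mid t\in[n]\}\to\{\bot\}$.
\end{enumerate}
\end{definition}

Each node is read as a statement about a point of $P_\varphi$. An inequality states that it is active. The node $\nd{x_t\max}$ states that $x_t=\max x$, and $\nd{x_t\min}$ states that $x_t=\min x<0$. The node $\bot$ is always false, and the remaining symbols have their literal meaning.

\begin{lemma}\label{lem:sound}
Let $S$ be a set of inequalities. Every node reachable from $S$ in $\GG_\varphi$ is true at every point of $F(S)$.
\end{lemma}

\begin{proof}
We check that, at any point of $P_\varphi$, the tail of each hyperarc implies its head.

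For~\ref{H1}, the cases of $\alpha_e^\pm$ and $\beta_{C,I,u}$ follow from~\eqref{eq:tropical}, and that of $\delta_e$ is trivial. If $\gamma_{u,v}$ is active, then $x_u=\max x$ and $x_v=\min x$. Moreover $x_v<0$, since otherwise the coordinates of $x$ would sum to at least $2$. The hyperarcs~\ref{H2} and~\ref{H4} come from the equations of $\Aff$.

It remains to see that no tail in~\ref{H3} can hold. The first one gives $z(C)=\sum_{e\in C}y_e^+<\mu_C$, and the second one gives $12=z(C)=\mu_C\leq 11$. The third one gives $3=y_e\leq0$, and the fourth one gives $y(O_\ell)\geq3$, which contradicts $|x_t|\leq 2$. The last three are impossible because $\nd{x_t\max}$ implies $x_t>0$, while $\nd{x_t\min}$ implies $x_t<0$.
\end{proof}

For the converse, we construct a point of $F(S)$ from the set of reachable nodes. We choose it as generic as possible, since this will be needed in Section~\ref{sec:generic}.

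Let $R$ be the set of nodes reachable from $S$. For $e\in E$, let $Y_e\subset\R$ be the set of values $y_e\leq3$ which satisfy all the statements among $\nd{y_e\leq0}$, $\nd{y_e\geq0}$ and $\delta_e$ that belong to $R$. For $t\in[n]$, we call \emph{$t$th local vector} of a point the vector formed by $x_t$ and the coordinates $y_e$, $e\in O_{\xi_t}\cup O_{\neg\xi_t}$. Let $Q_t$ be the polytope of the local vectors satisfying
\[
|x_t|\leq 2\;,\qquad y(O_{\xi_t})=y(O_{\neg\xi_t})=x_t\;,\qquad y_e\in Y_e\quad\text{for all }e\in O_{\xi_t}\cup O_{\neg\xi_t}\;.
\]
Finally, set $U:=\{t\mid\nd{x_t\max}\in R\}$ and $V:=\{t\mid\nd{x_t\min}\in R\}$. Observe that $V\neq\emptyset$ implies $U\neq\emptyset$.

\begin{lemma}\label{lem:witness}
If $\bot\notin R$, there exists a point $(x,y,z)\in F(S)$ with the following properties:
\begin{enumerate}[label={\normalfont(W\arabic*)}]
\item\label{W1} for each $t\in[n]$, its $t$th local vector lies in the relative interior of $Q_t$;
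\item\label{W2} if $U\neq\emptyset$, then $\max x$ is attained exactly on $U$;
\item\label{W3} if $V\neq\emptyset$, then $\min x$ is attained exactly on $V$ and $\max x-\min x=2$, whereas $\max x-\min x<2$ if $V=\emptyset$;
\item\label{W4} $z_e=y_e^+$ if, and only if, $S$ contains $\alpha_e^-$ or $\alpha_e^+$;
\item\label{W5} $z(C)=\mu_C$ if, and only if, $S$ contains some $\beta_{C,I,u}$, and $z(C)=12$ if, and only if, $\kappa_C\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first determine the projection $J_t$ of $Q_t$ on the coordinate $x_t$. By the third tail in~\ref{H3}, each $Y_e$ is a non-empty interval. Its upper endpoint is $0$ if $\nd{y_e\leq0}\in R$, and $3$ otherwise. Its lower endpoint is $3$ if $\delta_e\in S$, it is $0$ if $\delta_e\notin S$ and $\nd{y_e\geq0}\in R$, and it is $-\infty$ otherwise.

Consider the interval $\sum_{e\in O_\ell}Y_e$. Its upper endpoint is $0$ if $\nd{y_e\leq0}\in R$ for all $e\in O_\ell$, and it is at least $3$ otherwise. Its lower endpoint is $-\infty$ unless $\nd{y_e\geq0}\in R$ for all $e\in O_\ell$. In the latter case, the fourth tail in~\ref{H3} shows that $\delta_e\notin S$ for all $e\in O_\ell$, so the lower endpoint is $0$. The interval $J_t$ is the intersection of $[-2,2]$ with these intervals for $\ell=\xi_t$ and $\ell=\neg\xi_t$. In view of~\ref{H2}, its lower endpoint is $0$ or $-2$ according as $\nd{x_t\geq0}$ belongs to $R$ or not. Similarly, its upper endpoint is $0$ or $2$ according as $\nd{x_t\leq0}$ belongs to $R$ or not.

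We now choose $x$. The last three tails in~\ref{H3} show that $[0,2]\subset J_t$ for $t\in U$, that $[-2,0]\subset J_t$ for $t\in V$, and that $U\cap V=\emptyset$. Put $U':=U$ if $U\neq\emptyset$. Otherwise $V=\emptyset$, and we put $U':=\{t_0\}$, where $t_0$ is such that $[0,2]\subset J_{t_0}$. Such an index exists by~\ref{H4}. Let $\eta>0$. For $t\notin U'\cup V$, choose $x_t$ in the relative interior of $J_t$ with $|x_t|\leq\eta$, which is possible as $0\in J_t$. Set $x_t:=\lambda$ on $U'$ and $x_t:=\lambda-2$ on $V$, where $\lambda$ is determined by $\sum_tx_t=1$. When $\eta$ tends to $0$, the number $\lambda$ tends to
\[
\frac{1+2|V|}{|U'|+|V|}\;.
\]
This limit lies in the open interval $(0,2)$, and it is at most $1$ when $V=\emptyset$. So for $\eta$ small enough, \ref{W2} and~\ref{W3} hold, and every $x_t$ lies in the relative interior of $J_t$. A linear map sends the relative interior of a polytope onto the relative interior of its image. We can therefore choose $y$ so that~\ref{W1} holds.

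Finally, we choose $z$. Given a clause $C$, note that $\sum_{e\in C}y_e^+<\mu_C\leq11$. Define $\theta_C:=\mu_C$ if $S$ contains some $\beta_{C,I,u}$, define $\theta_C:=12$ if $\kappa_C\in S$, and define $\theta_C:=23/2$ otherwise. The first two cases exclude each other by the second tail in~\ref{H3}. By the first tail, the set $C^\circ$ of the $e\in C$ such that $\alpha_e^-,\alpha_e^+\notin S$ is non-empty. Set
\[
z_e:=y_e^+\quad\text{for }e\in C\setminus C^\circ\;,\qquad
z_e:=y_e^++\frac{\theta_C-\sum_{f\in C}y_f^+}{|C^\circ|}\quad\text{for }e\in C^\circ\;.
\]
Since the clauses partition $E$, this defines $z$. We have $z(C)=\theta_C$, and~\ref{W4} and~\ref{W5} hold.

The point $(x,y,z)$ lies in $\Aff$, and satisfies~\eqref{eq:tropical} as well as the inequalities of types $\gamma$, $\delta$ and $\kappa$. Thus it belongs to $P_\varphi$. The inequalities of $S$ of type $\alpha$ are active by~\ref{W4} and $y_e\in Y_e$. Those of type $\beta$ are active by~\ref{W2}, \ref{W5} and $y_e\in Y_e$, and those of type $\gamma$ by~\ref{W2} and~\ref{W3}. Those of types $\delta$ and $\kappa$ are active by the definitions of $Y_e$ and $\theta_C$.
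\end{proof}

Taking $S=\emptyset$, we get a point of $P_\varphi$ at which the coordinates $z_e$ can be varied. So $P_\varphi$ has at least two points, and Section~\ref{sec:prelim} applies to it. Lemmas~\ref{lem:sound} and~\ref{lem:witness} together give the announced criterion.

\begin{proposition}\label{prop:criterion}
A set $S$ of inequalities of $P_\varphi$ is incompatible if, and only if, $\bot$ is reachable from $S$ in the directed hypergraph $\GG_\varphi$.
\end{proposition}

\section{Minimal incompatible sets of the polytope of a formula}\label{sec:large}

\subsection{Large minimal incompatible sets}

With each truth assignment $\sigma$, we associate the set
\[
S_\sigma:=\{\alpha_e^-\mid e\text{ is an occurrence of a literal which is false under }\sigma\}\;.
\]
It has at least $n$ elements, and it determines $\sigma$.

\begin{theorem}\label{th:structure}
The minimal incompatible sets of $P_\varphi$ with more than three elements are exactly the sets $S_\sigma$, where $\sigma$ is an assignment satisfying $\varphi$.
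\end{theorem}

\begin{proof}
For any assignment $\sigma$, all the nodes $\nd{x_t\leq0}$ are reachable from $S_\sigma$. So $S_\sigma$ is incompatible, by~\ref{H4}.

Assume that $\sigma$ satisfies $\varphi$, and let $S\subsetneq S_\sigma$. Every clause contains an occurrence $e$ of a true literal, and for it the node $\nd{z_e=y_e^+}$ is not reachable from $S$. Hence, no tail of the first form in~\ref{H3} is reachable. The other tails in~\ref{H3} require an inequality of type $\beta$, $\gamma$ or $\delta$, and $S$ contains none. Now take $\alpha_e^-\in S_\sigma\setminus S$, and let $\xi_t$ be the variable of the occurrence $e$. Both literals of $\xi_t$ have an occurrence $f$ with $\alpha_f^-\notin S$, so $\nd{x_t\leq0}$ is not reachable from $S$. By Proposition~\ref{prop:criterion}, $S$ is compatible. Thus $S_\sigma$ is a minimal incompatible set, with at least $n\geq4$ elements.

Conversely, let $S$ be a minimal incompatible set with $|S|\geq4$. A reachable node $\nd{x_t\leq0}$ or $\nd{x_t\geq0}$ is already reachable from at most two elements of $S$, because $|O_\ell|\leq2$. Any other reachable node except $\bot$ is reachable from a single element of $S$. By inspection, a tail in~\ref{H3} which is reachable from $S$ is then reachable from at most three elements of $S$. These would form an incompatible proper subset of $S$. So no tail in~\ref{H3} is reachable from $S$.

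By Proposition~\ref{prop:criterion}, $\bot$ is then reached through~\ref{H4}, which means that $\nd{x_t\leq0}$ is reachable for \emph{every} $t\in[n]$. It follows that $S$ contains no inequality $\beta_{C,I,u}$, as otherwise the tail $\{\nd{x_u\max},\nd{x_u\leq0}\}$ would be reachable. In consequence, $\nd{y_e\leq0}$ is reachable only when $\alpha_e^-\in S$. By~\ref{H2}, for each $t$ there is a literal $\ell_t\in\{\xi_t,\neg\xi_t\}$ such that $\alpha_e^-\in S$ for all $e\in O_{\ell_t}$. Let $\sigma$ be the assignment which makes $\ell_1,\dots,\ell_n$ false. Then $S_\sigma\subset S$, and $S=S_\sigma$ by minimality. If $\sigma$ falsified a clause $C$, the tail $\{\nd{z_e=y_e^+}\mid e\in C\}$ would be reachable from $S$. Therefore $\sigma$ satisfies $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and illustration}\label{subsec:proof}

The extension problem belongs to $\NP$, since linear programming tests in polynomial time whether a given subsystem is feasible and maximal.

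Given $\varphi$, apply Proposition~\ref{prop:gale} to $P_\varphi$, and then Lemma~\ref{lem:sparse}. This produces in polynomial time an infeasible system $\Gamma$ of the form required in Theorem~\ref{th:main}. Its minimal correction sets have the same cardinalities as the minimal incompatible sets of $P_\varphi$. The list $\LL$ of the maximal feasible subsystems of $\Gamma$ omitting at most three inequalities is computed by solving $O(|\Gamma|^3)$ linear programs. By Theorem~\ref{th:structure}, there is a maximal feasible subsystem outside $\LL$ if, and only if, $\varphi$ is satisfiable. This proves $\NP$-completeness.

Now suppose that some algorithm generates the maximal feasible subsystems within $q(N)$ steps, where $N$ is the combined size of the input and the output, and $q$ is a non-decreasing polynomial. Let $N_0$ be the combined size of $\Gamma$ and $\LL$, and run the algorithm on $\Gamma$ for $q(N_0)$ steps. It halts within this time with output $\LL$ exactly when $\varphi$ is unsatisfiable. Hence $\classP=\NP$. \qed

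\begin{remark}
The last argument also rules out output quasi-polynomial algorithms, unless every problem in $\NP$ can be solved in quasi-polynomial time. Under this assumption, generating the maximal feasible subsystems alone is thus harder, relative to the size of the output, than generating them together with the minimal infeasible subsystems~\cite{FK96,GK99}.
\end{remark}

\begin{example}
Let $\varphi=(\neg\xi_1\vee\xi_2)\wedge(\neg\xi_2\vee\xi_3)\wedge(\neg\xi_3\vee\xi_4)\wedge(\neg\xi_4\vee\xi_1)$. Each literal occurs once, so we identify occurrences with literals. The polytope $P_\varphi$ is defined by $104$ inequalities. Only the two constant assignments satisfy $\varphi$, and so the minimal incompatible sets with more than three elements are $\{\alpha^-_{\xi_t}\mid t\in[4]\}$ and $\{\alpha^-_{\neg\xi_t}\mid t\in[4]\}$.

Let $\sigma$ be the assignment in which only $\xi_1$ is true. It falsifies the clause $C=\{\neg\xi_1,\xi_2\}$. Accordingly, $S_\sigma$ is not minimal, as it contains the incompatible pair $\{\alpha^-_{\neg\xi_1},\alpha^-_{\xi_2}\}$. One may try to avoid this pair by obtaining $x_1\leq0$ and $x_2\leq0$ from a clause inequality instead. This leads to the set $\{\beta_{C,\emptyset,u},\alpha^-_{\xi_3},\alpha^-_{\xi_4}\}$, which is incompatible. However, $\beta_{C,\emptyset,u}$ also forces $x_u>0$. It is therefore incompatible by itself when $u\in\{1,2\}$, and together with $\alpha^-_{\xi_u}$ when $u\in\{3,4\}$. This is the purpose of the term $\max_ux_u$ in~\eqref{eq:tropical}.
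\end{example}

\section{Non-degenerate systems and simple polytopes}\label{sec:generic}

In this section we perturb $P_\varphi$ into a simple polytope. The perturbation creates new minimal incompatible sets, and we show that all of them have bounded size.

\subsection{Inequalities forced to be active}

Given a compatible set $S$ of inequalities of $P_\varphi$, we denote by $\cl(S)$ the set of the inequalities which are active on the whole face $F(S)$. Note that $S\subset\cl(S)$, and that $S'\subset S$ implies $\cl(S')\subset\cl(S)$.

\begin{proposition}\label{prop:closure}
Let $S$ be a compatible set.
\begin{enumerate}[label=(\roman*)]
\item\label{cl1} Every element of $\cl(S)$ belongs to $\cl(S')$ for some $S'\subset S$ with $|S'|\leq20$.
\item\label{cl2} If $S\subset\{\alpha_e^-\mid e\in E\}$, then $\cl(S)=S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:witness}, and let $p$ be the point that it provides. Each interval $Y_e$ is determined by at most two elements of $S$, one for each endpoint. As $\xi_t$ has at most three occurrences, there is a set $S_t\subset S$ with $|S_t|\leq6$ such that the $t$th local vector of every point of $F(S_t)$ lies in $Q_t$. Besides, by~\ref{W1}, an affine function which is non-negative on $Q_t$ and vanishes at the $t$th local vector of $p$ vanishes on all of $Q_t$.

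Let $i\in\cl(S)\setminus S$, so that $i$ is active at $p$. By~\ref{W5}, $i$ is not of type $\kappa$. We consider the other types in turn, writing $t(e)$ for the index of the variable of an occurrence $e$.

If $i=\delta_e$, then $y_e=3$ on $Q_{t(e)}$, and we take $S':=S_{t(e)}$.

If $i$ is one of $\alpha_e^-$ and $\alpha_e^+$, then the other one belongs to $S$ by~\ref{W4}. Thus $y_e=0$ at $p$, and $y_e$ does not change sign on $Q_{t(e)}$. So $y_e=0$ on $Q_{t(e)}$. We let $S'$ consist of $S_{t(e)}$ and this other inequality.

If $i=\gamma_{u,v}$, then $v\in V$ and $u\in U$ by~\ref{W3} and~\ref{W2}. We let $S'$ consist of an inequality $\gamma_{u',v}\in S$ and an element of $S$ from which $\nd{x_u\max}$ is reachable. On $F(S')$ we have $x_u=x_{u'}=x_v+2$.

If $i=\beta_{C,I,u}$, then $S$ contains some $\beta_{C,I',u'}$ by~\ref{W5}, and so $u\in U$ by~\ref{W2}. For $e$ in the symmetric difference of $I$ and $I'$, we have $y_e=0$ at $p$, and $y_e$ does not change sign on $Q_{t(e)}$. So $y_e=0$ on $Q_{t(e)}$. We let $S'$ consist of $\beta_{C,I',u'}$, an element of $S$ from which $\nd{x_u\max}$ is reachable, and the sets $S_{t(e)}$ for $e\in C$. On $F(S')$ we have $z(C)=y(I')+x_{u'}=y(I)+x_u$.

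In all cases, $i\in\cl(S')$ and $|S'|\leq2+3\cdot6=20$. This proves~\ref{cl1}, the case $i\in S$ being trivial.

Under the assumption of~\ref{cl2}, the last two cases cannot occur, because they require $S$ to contain an inequality of type $\gamma$ or $\beta$. Moreover, every $Y_e$ contains $(-\infty,0]$, so each $Q_t$ has a point with $x_t=-1$ whose coordinates $y_e$ are all negative. This excludes the first two cases.
\end{proof}

\subsection{Lexicographic perturbation}

Number the inequalities of $P_\varphi$ in any order, and write them as $s_i\geq0$ $(i\in[m])$, where the $s_i$ are affine functions on $\Aff$. We use the classical lexicographic perturbation
\[
P_\varphi^\epsilon:=\{p\in\Aff\mid s_i(p)\geq\epsilon^i\text{ for all }i\in[m]\}\subset P_\varphi\;,
\]
which is polar to a pulling triangulation. Lemma~\ref{lem:lex} below is a form of the usual description of such triangulations, see~\cite{DRS10}, and we prove it for completeness. The operator $\cl$ always refers to the unperturbed polytope.

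A \emph{relation} is a vector $\lambda=(\lambda_0,\dots,\lambda_m)$ such that $\lambda_0+\sum_{i\in[m]}\lambda_is_i$ vanishes identically on $\Aff$. It is \emph{$S$-admissible} if $\lambda_i\geq0$ for all $i\in[m]\setminus S$, and \emph{lexicographically positive} if it is non-zero and its first non-zero entry is positive. A \emph{circuit} is a non-zero relation with minimal support. We recall two standard facts. First, every relation $\lambda$ is a sum of circuits whose non-zero entries have the same signs as the corresponding entries of $\lambda$. Second, by Cramer's rule, one can compute in polynomial time an integer $\Delta\geq 1$ such that every circuit is proportional to an integer vector with entries in $[-\Delta,\Delta]$.

We fix $\epsilon:=1/(2\Delta+1)$. Then, for every circuit $\lambda$, the number $\sum_{i=0}^m\lambda_i\epsilon^i$ is non-zero and has the sign of the first non-zero entry of $\lambda$.

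\begin{lemma}\label{lem:lex}
A set $S\subset[m]$ which is incompatible for $P_\varphi$ is incompatible for $P_\varphi^\epsilon$. A set $S$ which is compatible for $P_\varphi$ is incompatible for $P_\varphi^\epsilon$ if, and only if, it has a subset $S'$ such that $\cl(S')\neq\emptyset$ and $\min\cl(S')\notin S'$.
\end{lemma}

\begin{proof}
By Farkas' lemma, $S$ is incompatible for $P_\varphi^\epsilon$ exactly when some $S$-admissible relation satisfies $\sum_{i=0}^m\lambda_i\epsilon^i>0$. The circuits in the above decomposition of an $S$-admissible relation are $S$-admissible. By the choice of $\epsilon$, we deduce that $S$ is incompatible for $P_\varphi^\epsilon$ if, and only if, there is a lexicographically positive $S$-admissible relation. Similarly, $S$ is incompatible for $P_\varphi$ if, and only if, there is an $S$-admissible relation with $\lambda_0>0$. The first assertion follows.

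Now let $S$ be compatible for $P_\varphi$, and let $S'\subset S$. If $\lambda$ is $S'$-admissible and $\lambda_0=0$, evaluating the relation on $F(S')$ shows that its support is contained in $\cl(S')$. Conversely, for $i\in\cl(S')\setminus S'$, the maximum of $s_i$ over $F(S')$ is $0$. Linear programming duality then provides an $S'$-admissible relation with $\lambda_0=0$ and $\lambda_i>0$.

If $i=\min\cl(S')$ does not belong to $S'$, the latter relation is lexicographically positive and $S$-admissible. So $S$ is incompatible for $P_\varphi^\epsilon$.

In the other direction, let $\lambda$ be a lexicographically positive $S$-admissible relation. As $S$ is compatible for $P_\varphi$, we have $\lambda_0=0$. Let $i$ be the index of the first non-zero entry of $\lambda$, and set $S':=\{j\mid\lambda_j<0\}\subset S$. Then $\lambda$ is $S'$-admissible, so $i\in\cl(S')$. Since $i$ is smaller than every element of $S'$, we get $\min\cl(S')\notin S'$.
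\end{proof}

\begin{theorem}\label{th:perturbed}
The polytope $P_\varphi^\epsilon$ is non-empty, and the inequalities active at any of its points have linearly independent linear parts. In particular, it is simple and full-dimensional in $\Aff$.

If $n>20$, its minimal incompatible sets with more than $20$ elements are exactly the sets $S_\sigma$, where $\sigma$ is an assignment satisfying $\varphi$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:closure}\ref{cl2} and Lemma~\ref{lem:lex}, a subset of $\{\alpha_e^-\mid e\in E\}$ is compatible for $P_\varphi^\epsilon$ if, and only if, it is compatible for $P_\varphi$. Applied to the empty set, this shows that $P_\varphi^\epsilon\neq\emptyset$. Together with Theorem~\ref{th:structure}, it also shows that $S_\sigma$ is a minimal incompatible set of $P_\varphi^\epsilon$ whenever $\sigma$ satisfies $\varphi$. Recall that $|S_\sigma|\geq n$.

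Suppose that the inequalities active at some $p\in P_\varphi^\epsilon$ have linearly dependent linear parts. Then there is a circuit $\lambda$ supported on the index $0$ and these inequalities. Evaluating it at $p$ gives $\sum_{i=0}^m\lambda_i\epsilon^i=0$, which contradicts the choice of $\epsilon$.

Finally, let $S$ be a minimal incompatible set of $P_\varphi^\epsilon$ with $|S|>20$. Suppose that $S$ is compatible for $P_\varphi$. By Lemma~\ref{lem:lex}, there exists $S'\subset S$ such that $i:=\min\cl(S')\notin S'$. Proposition~\ref{prop:closure}\ref{cl1} provides $S''\subset S'$ with $|S''|\leq20$ and $i\in\cl(S'')$. As $\cl(S'')\subset\cl(S')$, we have $\min\cl(S'')=i\notin S''$. By Lemma~\ref{lem:lex} again, $S''$ is incompatible for $P_\varphi^\epsilon$, contradicting the minimality of $S$.

Therefore, $S$ is incompatible for $P_\varphi$. Its proper subsets are compatible for $P_\varphi^\epsilon$, hence for $P_\varphi$. By Theorem~\ref{th:structure}, $S=S_\sigma$ for some satisfying assignment $\sigma$.
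\end{proof}

\subsection{Proof of Theorem~\ref{th:generic} and applications}

We may assume that $n>20$, by adding if necessary new variables $\xi$ with the clauses $\xi\vee\neg\xi$. The description of $P_\varphi^\epsilon$ has polynomial size, so Proposition~\ref{prop:gale} turns it in polynomial time into an infeasible system $a_i\cdot w\geq1$ $(i\in[m])$ in $\R^d$, where $d=m-\dim\Aff-1$. By Theorem~\ref{th:perturbed}, exactly $\dim\Aff$ inequalities are active at each vertex of $P_\varphi^\epsilon$. Thus, every minimal infeasible subsystem has $d+1$ inequalities, and the system is non-degenerate.

The list $\LL$ of the maximal feasible subsystems omitting at most $20$ inequalities can be computed in polynomial time. By Theorem~\ref{th:perturbed}, it can be extended if, and only if, $\varphi$ is satisfiable. The homogeneous system $a_i\cdot w>0$ has the same feasible subsystems, which completes the proof. \qed

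\medskip

Recall that a \emph{missing face} of a simplicial polytope is a minimal set of vertices which is not contained in a facet. The missing faces give the minimal generators of the Stanley--Reisner ideal of the boundary complex. A \emph{reaction network} with irreversible reactions is described by a cone $\{v\geq0\mid Nv=0\}$, where $N$ is an integer matrix. A \emph{minimal cut set} for a target coordinate $v_0$ is a minimal set of coordinates whose vanishing forces $v_0=0$ on this cone, see~\cite{KG04,HKS08}.

\begin{corollary}\label{cor:applications}
Unless $\classP=\NP$, none of the following families can be generated in output-polynomial time:
\begin{enumerate}[label=(\roman*)]
\item the maximal subfamilies of a given finite family of rational points whose convex hull does not contain the origin;
\item the missing faces of a simplicial polytope given by its vertices;
\item the minimal cut sets of a reaction network with a given target.
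\end{enumerate}
\end{corollary}

\begin{proof}
Let $a_1,\dots,a_m$ be the vectors of the previous proof. In each case, we give an instance whose solutions correspond to the minimal incompatible sets of $P_\varphi^\epsilon$, apart from singletons. The argument ending Section~\ref{subsec:proof} then applies.

For~(i), take the points $a_1,\dots,a_m$. By Gordan's theorem, the convex hull of a subfamily avoids the origin exactly when the corresponding inequalities $a_i\cdot w>0$ have a common solution.

For~(ii), discard the inequalities of $P_\varphi^\epsilon$ which are active at no point. By Theorem~\ref{th:perturbed}, the remaining ones define distinct facets. Find an interior point by linear programming, and take the polar of $P_\varphi^\epsilon$ with respect to it. This is a simplicial polytope, whose vertices are read off from the remaining inequalities. A set of vertices lies in a facet if, and only if, the corresponding set of inequalities is compatible.

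For~(iii), consider the cone of the vectors $(v_0,\dots,v_m)\geq0$ satisfying $\sum_{i\in[m]}v_ia_i=0$ and $v_0=\sum_{i\in[m]}v_i$. By Gordan's theorem and Proposition~\ref{prop:gale}, its minimal cut sets for the target $v_0$ are $\{0\}$ and the minimal incompatible sets of $P_\varphi^\epsilon$.
\end{proof}

\begin{remark}
The hardness result of~\cite{KBBEG08} for minimal infeasible subsystems already holds for difference constraints $w_j-w_k\leq b$. Our reduction uses three unknowns per inequality, and it does not decide the complexity of generating maximal feasible subsystems when each inequality involves only two.
\end{remark}

\end{document}
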